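\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\ld}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
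\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Canonical bundle formula for psh singularities]{Canonical bundle formula for plurisubharmonic singularities and fiberwise integration along proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D.~Kim, the $L^2$ metric in Kawamata's canonical bundle formula has the singularity of the discriminant divisor, up to a weight with zero Lelong numbers. We replace the boundary divisor by an arbitrary plurisubharmonic metric, drop the normal crossing conditions, and compute the Lelong numbers of the $L^2$ metric on all modifications of the base. More generally, along any proper holomorphic map, we show that the discriminant is a complete invariant of the fiberwise integral of a volume form with plurisubharmonic singularities, modulo factors which lie in every $L^p$ together with their inverses. No K\"ahler, Calabi--Yau or rank condition is needed for this. The proofs extend Demailly approximation and strong openness to fiberwise integrals. As an application, we give a criterion for direct images of any rank to have zero Lelong numbers.
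\end{abstract}

\maketitle

\section{Introduction}

For a log Calabi--Yau fibration $f:(X,R)\to Y$, the canonical bundle formula \cite{Ka98} (cf.\ \cite{Am04}, \cite{Ko07}) reads
\[
K_X+R\sim_\QQ f^*(K_Y+B_R+J).
\]
The discriminant $B_R$ is defined by log canonical thresholds, and $J$ is the moduli part. D.~Kim \cite[Thms.~1.1, 1.2]{K19} found the analytic meaning of this decomposition. Suppose that $f$ is projective and satisfies \emph{Kawamata's condition}, a list of normal crossing, klt and rank conditions \cite[Def.~4.1]{K19}, and that the horizontal part $R_h$ is effective. Then the fiberwise integral of a volume form with poles along $R$ has poles along $B_R$, up to a plurisubharmonic (psh) weight with zero Lelong numbers.

Takayama \cite{T22} obtained the vanishing of these Lelong numbers by another method. Hacon and P\u aun \cite{HP24} proved a version in which a smooth semipositive form is added to $R$. The moduli part is now known to be semiample for effective boundaries \cite{BFMT} (see \cite{OAI} for the compact K\"ahler case), which is a statement about $J$ rather than about its $L^2$ metric. In all of these results the singularities on $X$ are those of a divisor.

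In this paper we show that the relation between discriminants and fiberwise integrals holds for all psh singularities and for all proper holomorphic maps.

\subsection{Statements of the main results}

Let $f:X\to Y$ be a proper surjective holomorphic map between complex manifolds. A \emph{volume form with psh singularities} on $X$ is $\al=\abs{s}^2e^{-\vp}$, where $s$ is a holomorphic top-degree form with values in a line bundle and $\vp$ is a quasi-psh metric of that bundle. A form with poles along an $\RR$-divisor, effective or not, is an example.

We assume that $\al$ is \emph{generically integrable}, i.e.\ locally integrable over some nonempty open subset of $Y$. This only excludes the case where the fiberwise integral $f_*\al$ is infinite almost everywhere (Remark~\ref{finite}). For a prime divisor $G$ over $Y$ with log discrepancy $A(G)$, put
\begin{equation}\label{bdef}
b_\al(G):=A(G)-\inf_E\frac{A(E)+\ord_E s-\ord_E\vp}{\ord_E G},
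\end{equation}
where $E$ runs through the prime divisors over $X$ which lie over $G$ (Definition~\ref{disc}). We call $b_\al$ the \textbf{discriminant} of $\al$. It involves $\vp$ only through Lelong numbers. If $\al$ has poles along $R$ and $G\subset Y$, then $b_\al(G)$ is the coefficient of $G$ in $B_R$.

When $K_X+L=f^*(K_Y+M)$, a singular hermitian metric $\ld$ of $L$ is a volume form locally over $Y$. Its fiberwise integral is the $L^2$ metric of $M$, and we write $b_\ld$ for its discriminant. Our first result is the metric canonical bundle formula for psh singularities.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a proper surjective holomorphic map between complex manifolds such that $X$ is K\"ahler locally over $Y$ (e.g.\ $f$ is projective). Let $L$ and $M$ be $\QQ$-line bundles with $K_X+L=f^*(K_Y+M)$. Let $\ld$ be a singular hermitian metric of $L$.
\begin{itemize}
\item Assume that $\ld$ is psh or, more generally, that its curvature current satisfies $\Theta_\ld+[D]\ge0$ for an effective $\ZZ$-divisor $D$ with $\rank f_*\OO(D)=1$.
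\item Assume that $e^{-\ld}$ is generically integrable.
\end{itemize}
Then the following hold for the $L^2$ metric $\mu$ of $M$.
\begin{enumerate}
\item For every prime divisor $G$ over $Y$, the generic Lelong number $\ord_G\mu$ equals $b_\ld(G)$.
\item We have $\Theta_\mu=[B_\ld]+T$, where $B_\ld:=\sum_{G\subset Y}b_\ld(G)\,G$ is a countable convergent sum and $T$ is a closed semipositive current. If $G_y$ is the exceptional divisor of the blow-up of $y\in Y$, then
\[
\nu(T,y)=b_\ld(G_y)-\mult_yB_\ld .
\]
\item All Lelong numbers of $T$ vanish if and only if the discriminant \emph{descends to} $Y$, i.e.\ $b_\ld(G)=\ord_GB_\ld$ for every $G$ over $Y$.
\end{enumerate}
\end{theorem}

Under Kawamata's condition the discriminant descends (\cite{Ka98}, \cite[8.4.9]{Ko07}, \cite[Lem.~4.7]{K19}). We quote this fact and do not reprove it. Taking for $D$ the round-up of the negative part of $R$, we recover \cite[Thm.~1.1]{K19} without the assumption $R_h\ge0$. For other metrics $\ld$, even smooth ones, descent can fail although $f$ is a submersion outside a smooth divisor (Example~\ref{conic}). Hence one needs a formula for the Lelong numbers in place of a vanishing statement.

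Without the K\"ahler and Calabi--Yau hypotheses, $\mu$ need not be psh (Example~\ref{twistor}). Our second and principal result says that the discriminant still determines its singularity. A \emph{model function} is one which becomes $\sum c_i\log\abs{w_i}^2+O(1)$ in local coordinates on some modification.

\begin{theorem}\label{fi}
Let $f:X\to Y$ be any proper surjective holomorphic map between complex manifolds. Let $\al$ be a generically integrable volume form with psh singularities. Write $f_*\al=e^{-\mu}dV_Y$ for a smooth volume form $dV_Y$.
\begin{enumerate}
\item On every coordinate ball $U\Subset Y$ and for every integer $k\ge1$, there is a model function $\chi_k$ such that
\[
\mu\le\chi_k+O(1),\qquad e^{k(\chi_k-\mu)}\in L^1_\loc(U),\qquad 0\le b_\al(G)-\ord_G\chi_k\le\frac{A(G)}k
\]
for all $G$ over $U$.
\item Let $f':X'\to Y$, $\al'$, $\mu'$ be a second set of such data, and let $0<p_0\le\infty$. Then
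\[
e^{\mu'-\mu}\in L^p_\loc(Y)\ \text{ for all }0<p<p_0
\quad\Longleftrightarrow\quad
b_\al-b_{\al'}\le A/p_0 .
\]
In particular, $b_\al=b_{\al'}$ if and only if $e^{\abs{\mu-\mu'}}\in L^p_\loc(Y)$ for all $p<\infty$.
\item For every real $p\ge1$, the sheaf $\JJ(p\mu)$ of holomorphic germs $g$ with $\abs g^2e^{-p\mu}$ integrable is coherent. A germ $g\neq0$ at $y$ belongs to it if and only if there is $\ep>0$ such that
\[
p\,b_\al(G)\le\ord_Gg+(1-\ep)A(G)
\]
for all $G$ over some neighborhood of $y$.
\end{enumerate}
\end{theorem}

For the identity map, (1) is Demailly's approximation theorem \cite{D92}, and (2), (3) are the valuative description of psh singularities \cite{BFJ08}, \cite{GZ15}. The theorem applies to the $L^2$ norm of a section of $f_*(K_{X/Y}+L)$, whatever the rank of this sheaf. The following special case is the closest to \cite[Thm.~1.2]{K19}.

\begin{corollary}\label{twist}
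Let $f$ be as in Theorem~\ref{fi}. Let $\al_R$ be a generically integrable volume form with poles along an $\RR$-divisor $R$ whose discriminant descends to $Y$. Let $\phi$ be a quasi-psh function on $X$ with zero Lelong numbers. Then $f_*(e^{-\phi}\al_R)=e^{-\psi}\theta$, where $\theta$ has poles along $B_R$ and $e^{\abs\psi}\in L^p_\loc$ for all $p<\infty$.
\end{corollary}

\noindent\emph{Remark.} For $0<p<1$, statement (2) shows that the inequality in (3) is sufficient when $\ep>0$ and necessary when $\ep=0$. We do not decide the borderline case in this range for a general $f$. In the setting of Theorem~\ref{main}, statement (3) holds for all $p>0$ (Remark~\ref{allp}).

\subsection{Outline of the proof of Theorems~\ref{main}, \ref{fi}} \hfill

$\bullet$ \textbf{Thresholds.} We first identify the infimum in \eqref{bdef} with an integrability threshold of $f_*\al$ along $G$. This extends the projection formula argument of \cite[Thm.~4.5]{K19} to psh weights. Together with positivity of direct images, it gives Theorem~\ref{main}. It does not control a function which is not psh, so Theorem~\ref{fi} requires more.

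$\bullet$ \textbf{Fiber products.} The power $e^{-k\mu}$ is a fiberwise integral on the $k$-fold fiber product. We define $\chi_k$ by a fiberwise supremum involving the multiplier ideal of that product, and we use flattening to show that it is a model function. The combination of fiber products with $L^2$ extension was used by Deng, Wang, Zhang and Zhou \cite{DWZZ} to prove positivity, following ideas of Demailly \cite{D92} and Berndtsson \cite{Be98}. It is an analytic form of Viehweg's fiber product trick. Fiber products are also used to bound $L^p$ norms of pushforward measures in \cite{AGKS}.

$\bullet$ \textbf{Local Bergman kernels.} We show that the $L^p$ integrability of $e^{-\mu}$ is the integrability on $X$ of $\al$ against a weight built from the fiberwise Bergman kernels of coordinate balls. These kernels are log-psh by Berndtsson and P\u aun \cite{BP08}, so strong openness can be applied on $X$.

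\subsection{Applications to integrability and semipositivity}

Taking $\mu'=0$ in Theorem~\ref{fi} (2) gives
\begin{equation}\label{exponent}
\sup\{p : e^{-\mu}\in L^p_\loc(Y)\}=\inf_{b_\al(G)>0}\frac{A(G)}{b_\al(G)} .
\end{equation}
For smooth $\al$, this exponent was studied by Glazer, Hendel and Sodin \cite{GHS} for germs of maps over local fields. They computed it when $\dim Y=1$ or $\dim Y=\dim X$, gave bounds otherwise, and expected an algebro-geometric formula in general. Formula \eqref{exponent} provides one for proper maps over $\CC$.

In Section~6 we show that the exponent at a point is infinite exactly when one explicit weight on $X$ is log canonical along the fiber. This yields a criterion for the $L^2$ metric of a direct image of any rank to have zero Lelong numbers (Theorem~\ref{semipos}). The proof uses no Hodge theory, in the spirit of Berndtsson's question recalled in \cite[\S1.4]{K19}.

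\medskip
Section~2 collects facts on psh functions. Section~3 contains the $L^2$ estimates. In Section~4 we study the discriminant and prove the approximation theorem. The main theorems are proved in Section~5, and the applications are in Section~6.

\section{Plurisubharmonic functions and singular volume forms}

We use the following \textbf{conventions}.
\begin{itemize}
\item Line bundles and their metrics are written additively. Lelong numbers $\nu(\vp,x)$ and generic Lelong numbers $\ord_E\vp$ are normalized so that $\ord_E\log\abs g^2=\ord_Eg$.
\item $O(1)$ denotes a locally bounded function, and $\asymp$ denotes equality up to a factor $e^{O(1)}$. Relations involving fiberwise integrals or model functions hold almost everywhere. For a coherent ideal $\mathfrak a$, we write $\abs{\mathfrak a}^2=\sum\abs{g_i}^2$ for local generators $g_i$.
\item The base $Y$ is connected of dimension $m\ge1$, and $X$ has pure dimension $m+n$. We allow $X$ to be disconnected if each component dominates $Y$. A coordinate ball is relatively compact in a larger one. We shrink the base slightly, without comment, when we resolve singularities.
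\end{itemize}

\subsection{Quasi-psh functions}

Let $\vp$ be quasi-psh, i.e.\ locally the sum of a psh function and a smooth function. Let $\JJ(\vp)$ be the sheaf of holomorphic germs $g$ with $\abs g^2e^{-\vp}$ integrable. We use the following theorems. See \cite{D12} for all of them except (P3).
\begin{enumerate}
\item[(P1)] (Nadel) $\JJ(\vp)$ is coherent.
\item[(P2)] (Demailly) The functions $\vp_k:=\frac1k\log\abs{\JJ(k\vp)}^2$ satisfy $\vp\le\vp_k+O(1)$. By definition, $e^{\vp_k-\vp}\in L^k_\loc$.
\item[(P3)] (Strong openness \cite{GZ15}) If $s$ is holomorphic and $\abs s^2e^{-\vp}$ is integrable near $x$, then it is in $L^r$ near $x$ for some $r>1$.
\item[(P4)] (Skoda) Near any point $x$, $e^{-p\vp}$ is integrable for small $p>0$. It is so for every $p>0$ if and only if $\nu(\vp,x)=0$.
\item[(P5)] (Siu) If $\vp$ is psh, then $dd^c\vp-\sum_E(\ord_E\vp)[E]\ge0$, the sum being over the prime divisors. In particular, for quasi-psh $\vp$ we have $\vp\le(\ord_E\vp)\log\abs z^2+O(1)$, where $z$ is a local equation of $E$.
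\end{enumerate}

\subsection{Volume forms with psh singularities}

Let $N$ be a line bundle on $X$ with a metric $\vp$ whose local weights are quasi-psh. Let $s\in H^0(X,K_X+N)$ be nonzero on each component of $X$, and put $\al=\abs s^2e^{-\vp}$. For a holomorphic function $g$ with nowhere dense zero set and $c\in\RR$, the form
\[
\abs g^{2c}\al=\abs{g^ls}^2e^{-\vp-(l-c)\log\abs g^2}\qquad(l\in\ZZ,\ l\ge\max(c,0))
\]
is of the same kind. So is $\rho^*\al$, for a holomorphic map $\rho:X'\to X$ which is a local isomorphism on a dense open set. For a prime divisor $E\subset X'$, put $A(E):=1+\ord_E\Jac\rho$ and
\[
a_\al(E):=A(E)+\ord_Es-\ord_E\vp .
\]
By (P5),
\begin{equation}\label{positive}
\rho^*\al\text{ is integrable near some point of }E\quad\Longrightarrow\quad a_\al(E)>0 .
\end{equation}

Let $f:X\to Y$ be proper. The measure $f_*\al$ has a density, given at regular values by integration over the fiber. By (P1), the set where $\al$ is not locally integrable is analytic: it is the zero set of the ideal $(\JJ(\vp):s)$. Its image is the set where $f_*\al$ is not locally integrable, and this image is analytic by Remmert's theorem. Generic integrability says that it is different from $Y$.

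\subsection{Model functions}

A \emph{prime divisor over} a manifold $U$ is a prime divisor $G$ on a manifold $Y'$, where $\pi:Y'\to W$ is a proper modification of an open set $W\subset U$.

A function $\chi$ on $U$ is a \emph{model function} if its pullback to some smooth proper modification $U'\to U$ is of the form $\sum c_i\log\abs{w_i}^2+O(1)$, $c_i\in\RR$, in suitable coordinates near each point. Linear combinations of model functions are model functions. The meromorphic map $Y'\dashrightarrow U'$ is holomorphic at a general point of $G=(g=0)$. So near such a point, $\pi^*\chi=d\log\abs g^2+O(1)$ for a number $d=:\ord_G\chi$. Computing on a log resolution, we see that for $q>0$,
\begin{equation}\label{modelint}
e^{-\chi}\in L^q_\loc(U)\quad\Longleftrightarrow\quad q\ord_G\chi<A(G)\ \text{ for all $G$ over $U$}.
\end{equation}

\section{$L^2$ metrics and Bergman kernels}

\subsection{Positivity and extension}

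We need three known results. The first is used only in Theorems~\ref{main} and \ref{semipos}.

\begin{theorem}[\cite{PT18}, \cite{HPS} for projective $f$; {\cite[Thm.~1.6]{DWZZ}}]\label{pt}
Let $f:X\to Y$ be proper and surjective, with $X$ K\"ahler locally over $Y$. Let $(N,\vp)$ be a line bundle with a psh metric. Then the fiberwise $L^2$ metric of $\mathcal F:=f_*((K_{X/Y}+N)\otimes\JJ(\vp))$ is semipositively curved. In particular, for every nonzero local section $\xi$ of $\mathcal F^*$, the logarithm of the dual norm of $\xi$ agrees almost everywhere with a psh function.
\end{theorem}

\begin{theorem}\label{stein}
Let $h:\Omega\to Y$ be a holomorphic submersion from a Stein manifold to a ball in $\CC^m$. Let $\phi$ be psh on $\Omega$, and put $dy=dy_1\wedge\dots\wedge dy_m$.
\begin{enumerate}
\item \emph{(Ohsawa--Takegoshi \cite{OT87}; see \cite[Thm.~1.3]{DWZZ} for this form.)} Let $v$ be a holomorphic top-degree form on a fiber $\Omega_y$ with $\int_{\Omega_y}\abs v^2e^{-\phi}\le1$. Then there is a holomorphic top-degree form $S$ on $\Omega$ with $S=v\wedge h^*dy$ along $\Omega_y$ and $\int_\Omega\abs S^2e^{-\phi}\le C_0$. The constant $C_0$ depends only on $Y$.
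\item \emph{(Berndtsson--P\u aun \cite[Thm.~2.1]{BP08}.)} The Bergman kernels of the fibers with weight $e^{-\phi}$ define a psh metric of $K_{\Omega/Y}$, unless they vanish identically.
\end{enumerate}
\end{theorem}

\subsection{Fiber products}\label{products}

In the rest of this section, $Y$ is a ball in $\CC^m$ and $dV_Y=\abs{dy}^2$. Let $f$, $\al$, $\mu$ be as in Theorem~\ref{fi}. Let $Y_0$ be the complement of the zero set of a nonzero holomorphic function which vanishes at all critical values of $f$. Put $X_0=f^{-1}(Y_0)$.

A \emph{chart} is a coordinate ball $(V,z)$ in $X$ near whose closure $N$ is trivialized. On $V$ we regard $s$ as a function. We add a bounded smooth function to the weight to get a psh function $\vp_V$, so that $\al\asymp\abs s^2e^{-\vp_V}\abs{dz}^2$. For $y\in Y_0$, let $dz/dy$ be the holomorphic $n$-form on the fiber $V_y$ with $(dz/dy)\wedge f^*dy=dz$. Put $d\sigma_y=\abs{dz/dy}^2$. The fiberwise Bergman kernel at $x\in V_y$ is
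\[
\KK_V(x):=\sup\Big\{\abs{F(x)}^2 : F\in\OO(V_y),\ \int_{V_y}\abs F^2e^{-\vp_V}d\sigma_y\le1\Big\}.
\]
Testing with a multiple of $s$, we get
\begin{equation}\label{test}
\abs{s(x)}^2\le C\,e^{-\mu(y)}\,\KK_V(x)\qquad(x\in V_y)
\end{equation}
at every $y\in Y_0$ where the fiberwise integral $e^{-\mu(y)}$ is finite.

Fix $k\ge1$. The $k$-fold fiber product $Z_0:=X_0\times_{Y_0}\dots\times_{Y_0}X_0$ is a manifold whose closure in $X^k$ is analytic. Let $Z\supset Z_0$ be a resolution of this closure, with $Z=X$ if $k=1$. It has a proper map $h:Z\to Y$ and projections $x_1,\dots,x_k:Z\to X$. The projections are submersions on $Z_0$, so $\Phi:=\sum x_i^*\vp$ is a quasi-psh metric of $N_k:=\sum x_i^*N$.

For charts $(V_1,z_1),\dots,(V_k,z_k)$, let $Z_V\subset Z$ be the inverse image of $V_1\times\dots\times V_k$. On $Z_V\cap Z_0$ we have the top-degree form
\[
\omega:=(dz_1/dy)\wedge\dots\wedge(dz_k/dy)\wedge dy .
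\]
It is meromorphic on $Z_V$, since each $dz_i/dy$ is a coordinate $n$-form divided by a minor of $df$. The forms $s(x_1)\cdots s(x_k)\,\omega$ glue to a meromorphic section $s_k$ of $K_Z+N_k$. By Fubini's theorem,
\begin{equation}\label{power}
h_*\big(\abs{s_k}^2e^{-\Phi}\big)=e^{-k\mu}\,dV_Y .
\end{equation}

\begin{proposition}\label{key}
Let $dV_Z$ be a smooth volume form on $Z$. On $Z_V\cap Z_0$ we have
\[
\KK_{V_1}(x_1)\cdots\KK_{V_k}(x_k)\,\abs\omega^2\le C\abs{\JJ(\Phi)}^2dV_Z ,
\]
where $C$ can be taken constant near each point of $Z_V$.
\end{proposition}

\begin{proof}
The manifold $\Omega:=Z_V\cap Z_0$ is closed in $\prod(V_i\cap X_0)$, hence Stein. Put $\phi=\sum\vp_{V_i}(x_i)$, so that $\JJ(\phi)=\JJ(\Phi)$ on $Z_V$. Fix $y\in Y_0$ and functions $F_i\in\OO((V_i)_y)$ of weighted norm at most $1$. Theorem~\ref{stein} (1) gives a holomorphic form $S$ on $\Omega$ with
\[
S=F_1(x_1)\cdots F_k(x_k)\,\omega\ \text{ along }\Omega_y,\qquad\int_\Omega\abs S^2e^{-\phi}\le C_0 .
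\]
Since $\phi$ is bounded above, $S$ extends holomorphically to $Z_V$. It is bounded on compact sets, independently of $y$ and the $F_i$. Moreover, it is a section of $K_Z\otimes\JJ(\Phi)$.

Let $g_1,\dots,g_l$ generate $\JJ(\Phi)$ on a small ball $\Delta\subset Z_V$. By Cartan's Theorem B, they define a surjection of Fr\'echet spaces $\OO(\Delta)^l\to H^0(\Delta,\JJ(\Phi))$. By the open mapping theorem, $\abs S^2\le C\sum\abs{g_j}^2dV_Z$ on a smaller ball, with $C$ independent of $y$ and the $F_i$. Now take the supremum over the $F_i$.
\end{proof}

\subsection{$L^p$ norms of fiberwise integrals}

By Theorem~\ref{stein} (2) and \eqref{test}, $\log\KK_V$ is psh on $V\cap X_0$. Proposition~\ref{key} with $k=1$ gives
\begin{equation}\label{kone}
\KK_V\le C\abs{\JJ(\vp)}^2\qquad\text{locally on }V .
\end{equation}
Hence $\log\KK_V$ extends to a psh function $u$ on $V$. Put $\Psi:=\abs s^2e^{-u}$.

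\begin{proposition}\label{lp}
Let $V$ be a chart and let $W\Subset V$ be open.
\begin{enumerate}
\item If $p\ge1$ and $e^{-\mu}\in L^p(Y)$, then $\int_V\Psi^{p-1}\al<\infty$.
\item If $r>1$ and $\int_W\Psi^{r-1}\al<\infty$, then the density of $f_*(\al|_W)$ is in $L^q(Y)$ for all $q<r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{test}, $\Psi\le Ce^{-\mu\circ f}$. Thus $\int_V\Psi^{p-1}\al\le C\int_Ye^{-p\mu}dV_Y$.

(2) Put $d_W(y):=\int_{W_y}e^{u-\vp_V}d\sigma_y$. Apply Proposition~\ref{key} with all $V_i=V$. The inverse image $Q\subset Z_V$ of $\overline W{}^k$ is compact, so
\[
\int_Yd_W^{\,k}\,dV_Y\le C\int_Q\abs{\JJ(\Phi)}^2e^{-\Phi}dV_Z<\infty .
\]
Hence $d_W\in L^k(Y)$ for every $k$. H\"older's inequality on the fiber gives
\[
\int_{W_y}\abs s^2e^{-\vp_V}d\sigma_y=\int_{W_y}\Psi\,e^{u-\vp_V}d\sigma_y\le\Big(\int_{W_y}\Psi^re^{u-\vp_V}d\sigma_y\Big)^{1/r}d_W(y)^{1-1/r}.
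\]
The first factor on the right is in $L^r(Y)$, because $\Psi^re^{u-\vp_V}\abs{dz}^2\asymp\Psi^{r-1}\al$. The second is in every $L^k(Y)$. We conclude by H\"older's inequality on $Y$.
\end{proof}

\section{The discriminant and the approximation theorem}

\subsection{The discriminant of a volume form}

Let $f$ and $\al$ be as in Theorem~\ref{fi}. Let $G\subset Y'$ be a prime divisor over $Y$, with structure map $\pi:Y'\to Y$. We write $g$ for a local equation of $G$.

For an open set $W'\subset Y'$, consider the union of those components of $X\times_YW'$ whose images in $W'$ have interior points. Let $X'$ be any smooth proper modification of it, with projections $\rho:X'\to X$ and $f':X'\to W'$. Then
\begin{equation}\label{basechange}
f'_*\rho^*\al=\pi^*f_*\al ,
\end{equation}
since $f'$ and $f$ are identified outside sets of measure zero.

\begin{definition}\label{disc}
A prime divisor $E$ on such an $X'$ \emph{lies over} $G$ if $f'(E)$ is an irreducible component of $G\cap W'$. We then put $\ord_EG:=\ord_E(g\circ f')$, and we define
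\[
t_\al(G):=\inf_{E\text{ over }G}\frac{a_\al(E)}{\ord_EG},\qquad b_\al(G):=A(G)-t_\al(G).
\]
\end{definition}

If $\al$ has poles along a divisor, then $t_\al(G)$ is the log canonical threshold over the general point of $G$. So $1-t_\al(G)$ is the coefficient of $G$ in the usual discriminant $B_{Y'}$. Descent to $Y$ then means that $K_{Y'}+B_{Y'}=\pi^*(K_Y+B_Y)$ for all $Y'$.

\begin{proposition}\label{threshold}
The number $t_\al(G)$ is finite. It is the supremum of those $t\in\RR$ for which $\abs g^{-2t}\pi^*f_*\al$ is integrable near some point of $G$. It does not change if we replace $Y'$ by an open subset, and $G$ by a component of its intersection with that subset.
\end{proposition}

\begin{proof}
Call the supremum $\tau$. Let $S_t\subset Y'$ be the set where $\abs g^{-2t}\pi^*f_*\al$ is not locally integrable. It is analytic by \eqref{basechange} and \S2.2. Hence it either contains $G$ or meets $G$ in a nowhere dense subset. This proves the last assertion for $\tau$.

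If $G\not\subset S_t$ and $E$ lies over $G$, then $\abs g^{-2t}\rho^*\al$ is integrable near some point of $E$. By \eqref{positive}, $a_\al(E)>t\ord_EG$. Thus $\tau\le t_\al(G)$. Also $t_\al(G)<\infty$, since some component of $f'^{-1}(G)$ lies over $G$.

For the converse, we work over a small polydisc around a general point of $G$. We rename $f'$, $\rho^*\al$ as $f$, $\al$. We may assume that $g$ is a coordinate and that $S_0\subset G$. By the Nullstellensatz, $g^ls\in\JJ(\vp)$ for some $l$, after shrinking the polydisc. In particular $\tau\ge-l$. By (P3), we may assume that the density of $\abs g^{2l}\al$ is in $L^r_\loc$ for some $r>1$.

Let $-l<t<t'<t_\al(G)$, and write $t=(1-\delta)t'-\delta l$ with $0<\delta<1$. Choose $k$ so large that
\begin{equation}\label{holder}
(1-\delta)+\frac\delta r+\frac{1-\delta}k\le1 .
\end{equation}
Let $\vp_k$ be as in (P2). Take a log resolution of $\JJ(k\vp)$, $\divisor s$ and $f^*G$. On it, the form $\beta:=\abs g^{-2t'}\abs s^2e^{-\vp_k}$ has poles along a normal crossing divisor with finitely many components. Choose $y\in G$ outside those images of components which do not contain $G$.

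A component $E$ which meets the fiber over $y$ either lies over $G$ or dominates the base. In both cases
\[
a_\beta(E)\ge a_\al(E)-t'\ord_E(g\circ f)>0 .
\]
The first inequality comes from (P2). The second comes from $t'<t_\al(G)$ in the first case, and from \eqref{positive} and generic integrability in the second case. So $\beta$ is integrable near $f^{-1}(y)$. Locally on $X$,
\[
\abs g^{-2t}\abs s^2e^{-\vp}=\big(\abs g^{-2t'}\abs s^2e^{-\vp_k}\big)^{1-\delta}\big(\abs g^{2l}\abs s^2e^{-\vp}\big)^{\delta}\big(e^{\vp_k-\vp}\big)^{1-\delta}.
\]
The three functions in parentheses are in $L^1$, $L^r$ and $L^k$ near $f^{-1}(y)$. By \eqref{holder} and H\"older's inequality, $y\notin S_t$. Hence $\tau\ge t_\al(G)$.
\end{proof}

When $f$ is the identity, the only divisors over $G$ are its strict transforms. Therefore
\begin{equation}\label{identity}
b_\al(G)=\ord_G\vp-\ord_Gs\qquad\text{if }f=\mathrm{id}.
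\end{equation}

\subsection{Approximation of fiberwise integrals}

The following is the key result for Theorem~\ref{fi}.

\begin{theorem}\label{approx}
In the setting of Theorem~\ref{fi}, let $U\Subset Y$ be a coordinate ball and let $k\ge1$ be an integer.
\begin{enumerate}
\item There is a model function $\chi$ on $U$ with $\mu\le\chi+O(1)$ and $e^{k(\chi-\mu)}\in L^1_\loc(U)$.
\item Any such $\chi$ satisfies $0\le b_\al(G)-\ord_G\chi\le A(G)/k$ for all $G$ over $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replace $Y$ by a ball containing $\overline U$, and use the notation of \S\ref{products}. Let $\gamma:Z_1\to Z$ be a smooth modification on which $\JJ(\Phi)\cdot\OO_{Z_1}=\OO(-H)$ for a divisor $H$. Put $F:=\gamma^*\divisor(s_k)-H$. Let $\vartheta:=\log\abs{s_F}^2$, where $s_F$ is the canonical meromorphic section of $\OO(F)$ and the norm comes from a smooth metric. In local trivializations on $Z$,
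\[
\vartheta=\log\frac{\abs{s_k}^2}{\abs{\JJ(\Phi)}^2}+O(1).
\]

Cover $f^{-1}(\overline U)$ by finitely many relatively compact open subsets of charts. Multiply the inequalities \eqref{test} for $x_1,\dots,x_k$ and apply Proposition~\ref{key}. We obtain a constant $C$ such that, for almost every $y\in U$,
\begin{equation}\label{supbound}
\Theta(y):=\sup_{(Z_1)_y}\vartheta\le-k\mu(y)+C .
\end{equation}
To be precise, the bound on $\vartheta$ is first obtained outside $H$, and the complement of $H$ is dense in a general fiber.

The right side of \eqref{supbound} is finite on a set of positive measure. Hence no component of $F$ with negative coefficient dominates $Y$. By Lemma~\ref{sup} below, $\chi:=-\Theta/k$ is a model function on $U$. By \eqref{supbound}, $\mu\le\chi+O(1)$. Finally, \eqref{power} and $\vartheta\le\Theta\circ h$ give
\[
\int_Ue^{k(\chi-\mu)}dV_Y=\int_{h^{-1}(U)}e^{-\Theta\circ h}\abs{s_k}^2e^{-\Phi}\le C\int_{h^{-1}(\overline U)}\abs{\JJ(\Phi)}^2e^{-\Phi}dV_Z<\infty .
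\]

(2) Put $d=\ord_G\chi$ and $A=A(G)$. Near a general point of $G$,
\[
\abs g^{-2t}\pi^*f_*\al\asymp\abs g^{-2(t+d)}\,\pi^*(e^{\chi-\mu}dV_Y),\qquad\pi^*dV_Y\asymp\abs g^{2(A-1)}dV_{Y'} .
\]
Since $e^{\chi-\mu}$ is locally bounded below by a positive constant, integrability forces $t+d<A$. Conversely, $e^{\chi-\mu}$ is in $L^k$ for the measure $\pi^*dV_Y$. So H\"older's inequality gives integrability when $t+d<(1-\frac1k)A$. Proposition~\ref{threshold} now yields
\[
A-A/k-d\le t_\al(G)\le A-d ,
\]
which is the assertion.
\end{proof}

\begin{remark}\label{finite}
To see that the negative part of $F$ does not dominate $Y$, we used only that $e^{-\mu}$ is finite on a set of positive measure. For $k=1$, the conclusion says that $\abs s\le C\abs{\JJ(\vp)}$ locally over a nonempty open subset of $Y$. So this weaker assumption already implies generic integrability.
\end{remark}

It remains to prove the lemma used above.

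\begin{lemma}\label{sup}
Let $h:Z\to Y$ be a proper holomorphic map from a manifold of pure dimension $m+d$ to a ball in $\CC^m$, such that every component of $Z$ dominates $Y$. Let $F$ be a $\ZZ$-divisor on $Z$ whose negative part does not dominate $Y$. Then $\Theta(y):=\sup_{Z_y}\log\abs{s_F}^2$ is a model function on every open set $U\Subset Y$.
\end{lemma}

\begin{proof}
After shrinking $Y$, there is a nonzero $g\in\OO(Y)$ with $F+\divisor(g\circ h)\ge0$. Replacing $F$ by this divisor changes $\Theta$ by $\log\abs g^2+O(1)$. So we may assume $F\ge0$.

By Hironaka's flattening theorem \cite{Hi75}, there is a smooth proper modification $\pi:Y'\to Y$ such that the strict transform $h':Z'\to Y'$ of $h$ is flat. We give $Z'$ its reduced structure. It has pure dimension $m+d$, all fibers of $h'$ have dimension $d$, and the general ones are fibers of $h$.

Fix $y_0\in Y'$ and $z\in Z'_{y_0}$. Let $c$ be the pullback to $Z'$ of a local equation of $F$. Choose functions $\zeta=(\zeta_1,\dots,\zeta_d)$ near $z$ such that $z$ is an isolated point of $Z'_{y_0}\cap(\zeta=0)$. Then $(h',\zeta)$ makes a neighborhood $P$ of $z$ a finite branched covering of $W\times\Delta^d$, where $W$ is a neighborhood of $y_0$ and $\Delta^d$ is a polydisc.

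Let $T^e+a_1T^{e-1}+\dots+a_e$ be the characteristic polynomial of $c$ for this covering. The $a_j$ are holomorphic on $W\times\Delta^d$, and the roots at $(y,\zeta)$ are the values of $c$ above $(y,\zeta)$. The largest absolute value of a root is comparable to $\max_j\abs{a_j}^{1/j}$, with constants depending only on $e$.

Expand $a_j=\sum_Ia_{j,I}(y)\zeta^I$, and let $\mathfrak a_j\subset\OO_{Y',y_0}$ be the ideal generated by all the $a_{j,I}$. Finitely many of them generate it, so Cauchy's estimates give
\[
\sup_{P\cap Z'_y}\abs c\ge C^{-1}\max_j\abs{\mathfrak a_j}^{1/j}(y)\qquad\text{for $y$ near }y_0 .
\]
On the other hand, in the local ring at $(y_0,0)$ we have $a_j\in\mathfrak a_j\OO+(\zeta)^l$ for every $l$. By Krull's intersection theorem, $a_j\in\mathfrak a_j\OO$. Therefore
\[
\abs c\le C\max_j\abs{\mathfrak a_j}^{1/j}\circ h'\qquad\text{on a smaller neighborhood of }z .
\]

Finitely many of these smaller neighborhoods cover $Z'_{y_0}$, and hence all nearby fibers. It follows that $\pi^*\Theta=\frac1l\log\abs{\mathfrak b}^2+O(1)$ near $y_0$, for some integer $l\ge1$ and some nonzero coherent ideal $\mathfrak b$. By compactness, one $l$ can be used near all points of $\pi^{-1}(\overline U)$. The integral closure of $\mathfrak b$ consists of the germs bounded by a multiple of $\abs{\mathfrak b}$. So the integral closures glue to a coherent ideal, and a log resolution of this ideal shows that $\Theta$ is a model function.
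\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
The assertions are local on $Y$. So we take $Y$ to be a ball over which $X$ is K\"ahler, and we trivialize $K_Y$ and a multiple of $M$. Then $\ld$ becomes a metric of $-K_X$, that is, a volume form $\al$, and $f_*\al=e^{-\mu}dV_Y$.

Put $N=-K_X+\OO(D)$. Let $s\in H^0(X,K_X+N)$ be the canonical section of $\OO(D)$. By assumption, $\vp:=\ld+\log\abs s^2$ is a psh metric of $N$, and $\al=\abs s^2e^{-\vp}$.

The sheaf $\mathcal F$ of Theorem~\ref{pt} is contained in $f_*\OO(D)$. By generic integrability, it contains $s$ outside a proper analytic subset. Thus $\mathcal F$ has rank $1$, and $s$ is a meromorphic section of it with squared norm $e^{-\mu}$. For a nonzero local section $\xi$ of $\mathcal F^*$, we get
\[
\mu=\log\|\xi\|^2-\log\abs{\xi(s)}^2 .
\]
The first term is psh by Theorem~\ref{pt}, and $\xi(s)$ is a meromorphic function. Hence $e^{-\mu}dV_Y$ is itself a volume form with psh singularities.

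The pairs $(f,\al)$ and $(\mathrm{id}_Y,e^{-\mu}dV_Y)$ have the same fiberwise integral. By Proposition~\ref{threshold}, they have the same discriminant. By \eqref{identity}, the discriminant of the second pair is $\ord_G\mu$. This proves (1).

By (1), the divisorial part in the Siu decomposition (P5) of $\Theta_\mu$ is $[B_\ld]$. The residual part $T$ is that of $dd^c\log\|\xi\|^2$, so it is semipositive. For every $G$ over $Y$ we get
\[
\ord_GT=b_\ld(G)-\ord_GB_\ld ,
\]
where the order of a current is that of a local potential. Taking $G=G_y$ gives (2). If all Lelong numbers of $T$ vanish, then $\ord_GT=0$ for every $G$, by (P4) and \eqref{positive}. The converse follows from (2). This proves (3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{fi}}]
Statement (1) is Theorem~\ref{approx}.

\medskip
\emph{\textbf{Step 1}. Proof of (2).} Both conditions are local on $Y$, the second by Proposition~\ref{threshold}. So we work on a coordinate ball, with approximations $\chi_k$ and $\chi_k'$ of $\mu$ and $\mu'$. We use H\"older's inequality in the form $L^p\cdot L^q\subset L^r$ for $\frac1r=\frac1p+\frac1q$, which is valid for all positive exponents.

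Suppose that $b_\al-b_{\al'}\le A/p_0$. By (1), $\ord_G(\chi_k-\chi'_k)\le(\frac1{p_0}+\frac1k)A(G)$. By \eqref{modelint}, $e^{\chi'_k-\chi_k}\in L^q_\loc$ whenever $\frac1q>\frac1{p_0}+\frac1k$. Since
\[
e^{\mu'-\mu}\le C\,e^{\chi_k'-\chi_k}\,e^{\chi_k-\mu},
\]
we get $e^{\mu'-\mu}\in L^p_\loc$ whenever $\frac1p>\frac1{p_0}+\frac2k$. Now let $k\to\infty$.

Conversely, suppose that $e^{\mu'-\mu}\in L^p_\loc$. Then
\[
e^{\chi_k'-\chi_k}\le C\,e^{\chi'_k-\mu'}\,e^{\mu'-\mu}\in L^q_\loc\qquad\text{for }\tfrac1q=\tfrac1k+\tfrac1p .
\]
By \eqref{modelint} and (1), $b_\al-b_{\al'}\le(\frac1p+\frac2k)A$. Now let $k\to\infty$ and $p\to p_0$.

\medskip
\emph{\textbf{Step 2}. Openness.} Suppose that $p\ge1$ and that $e^{-\mu}$ is in $L^p$ near $y$. We claim that it is in $L^q$ near $y$ for some $q>p$.

Shrink $Y$ to a ball on which $e^{-\mu}\in L^p$. Let $V$ be a chart around a point $x\in f^{-1}(y)$. By Proposition~\ref{lp} (1), the form
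\[
\Psi^{p-1}\al\asymp\abs s^{2p}e^{-\vp_V-(p-1)u}\abs{dz}^2
\]
is integrable on $V$. Since $p\ge1$, it has psh singularities. By (P3), its density is in $L^{1+\ep}$ near $x$ for some $\ep>0$. By (P4), a small positive power of $\Psi$ is integrable near $x$. Hence H\"older's inequality gives $r>p$ and a neighborhood $W\Subset V$ of $x$ with $\int_W\Psi^{r-1}\al<\infty$.

By Proposition~\ref{lp} (2), the density of $f_*(\al|_W)$ is in $L^q$ for some $q>p$. Finitely many such $W$ cover the inverse image of a neighborhood of $y$. This proves the claim.

\medskip
\emph{\textbf{Step 3}. Proof of (3).} The form $\abs g^{2/p}\al$ has fiberwise integral $\abs g^{2/p}e^{-\mu}dV_Y$ and discriminant $b_\al(G)-\frac1p\ord_Gg$. By Step 2, $g\in\JJ(p\mu)_y$ if and only if $\abs g^{2/p}e^{-\mu}$ is in $L^q$ near $y$ for some $q>p$. By (2) with $\mu'=0$, this is equivalent to the stated inequality.

To prove coherence on a coordinate ball, let $\mathcal I_k$, for $k>p$, be the ideal sheaf of those $g$ with $\abs g^2e^{-p\chi_k}\in L^{k/(k-p)}_\loc$. On a log resolution of $\chi_k$, this condition prescribes orders of vanishing along a normal crossing divisor. So $\mathcal I_k$ is the direct image of an invertible ideal, and it is coherent.

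Since $e^{p(\chi_k-\mu)}\in L^{k/p}_\loc$, H\"older's inequality gives $\mathcal I_k\subset\JJ(p\mu)$. By Step 2 and $\mu\le\chi_k+O(1)$, every germ of $\JJ(p\mu)$ lies in $\mathcal I_k$ for large $k$. Thus $\JJ(p\mu)=\sum_k\mathcal I_k$, which is coherent by the strong Noetherian property.
\end{proof}

\begin{remark}\label{allp}
The assumption $p\ge1$ was used only in Step 2. In the setting of Theorem~\ref{main}, the form $\abs g^2e^{-p\mu}dV_Y$ has psh singularities for every $p>0$. So (P3) on $Y$ replaces that step.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary~\ref{twist}}]
The form $e^{-\phi}\al_R$ is generically integrable by (P3), (P4) and H\"older's inequality. By (P4) and \eqref{positive}, $\ord_E\phi=0$ for all $E$. So this form has the same discriminant as $\al_R$, namely $G\mapsto\ord_GB_R$. By \eqref{identity}, this is also the discriminant of $(\mathrm{id}_Y,\theta)$. Now apply Theorem~\ref{fi} (2).
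\end{proof}

The next two examples show that the conclusion of \cite[Thm.~1.1]{K19} cannot be kept unchanged in our generality. In both, $Y=\CC^2$ and $f$ is a submersion outside a line.

\begin{example}\label{conic}
The conic bundle $(y_1x_0^2+2y_2x_0x_1+x_2^2=0)\subset\CC^2\times\PP^2$ is smooth over $y_2\ne0$. It has a curve of $A_1$ singularities at $y_2=x_0=x_2=0$. Let $X$ be its crepant resolution. Then $L:=-K_X$ is the pullback of $\OO_{\PP^2}(1)$. Let $\ld$ be the pullback of the Fubini--Study metric.

Over a general point of $(y_2=0)$ the family is semistable, so $B_\ld=0$. In the chart $x_1=1$, the relative form is a constant multiple of $dx_0/x_2$. Hence, near the origin,
\[
e^{-\mu(y)}\ge c\int_{\abs{x_0}\le1}\frac{\abs{dx_0}^2}{\abs{y_1x_0^2+2y_2x_0}}\ge\frac{c'}{\abs y}.
\]
Thus $\nu(T,0)\ge\frac12$ in Theorem~\ref{main}, although $\ld$ is smooth.
\end{example}

\begin{example}\label{twistor}
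Let $\mathcal T\to\PP^1$ be the twistor family of a K3 surface. Its relative canonical bundle is the pullback of $\OO(-2)$. Let $X$ be its base change to the blow-up of $0\in\CC^2$, and let $E\subset X$ be the inverse image of the exceptional curve $G_0$. Then $K_X\sim3E$.

The map $f:(X,-3E)\to\CC^2$ satisfies Kawamata's condition with respect to any line through $0$, but it is not projective. Let $\al=\abs s^2$ with $\divisor s=3E$. Then $e^{-\mu}\asymp\abs y^4$, so $\mu$ is not bounded above near $0$, while $B_R=0$. Thus Theorem~\ref{main} (2) fails without the K\"ahler assumption. The formula $b_\al(G_0)=2-4=-2$ still gives the order of $\mu$, as Theorem~\ref{fi} asserts.
\end{example}

\section{Applications to semipositivity theorems}

\subsection{A criterion for integrability of all powers}

For polynomial maps and $\vp=0$, \cite{GHS} shows that pushforwards of smooth measures lie in every $L^p$ exactly when the map is flat with semi-log canonical fibers. Here is the counterpart for psh weights.

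\begin{theorem}\label{lc}
Let $f$ be as in Theorem~\ref{fi}. Let $\al=e^{-\vp}dV_X$ be generically integrable, where $\vp$ is a quasi-psh function. Let $w_1,\dots,w_m$ be coordinates centered at $y\in Y$. The following are equivalent.
\begin{enumerate}
\item For every $p<\infty$, $e^{-\mu}$ is in $L^p$ near $y$.
\item The function $\vp':=\vp+\sum_i\log\abs{w_i\circ f}^2$ is log canonical along $f^{-1}(y)$, i.e.\ $e^{-c\vp'}$ is integrable near $f^{-1}(y)$ for every $0<c<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By H\"older's inequality, $e^{-\mu}\prod\abs{w_i}^{-2c}$ is integrable near $y$. Since $e^{-c\vp}\le Ce^{-\vp}$, Fubini's theorem gives (2).

Assume (2). Then $\abs{w\circ f}^{-2cm}$ is integrable near $f^{-1}(y)$ for all $c<1$. Since $\abs{w\circ f}$ is bounded by a multiple of the distance to this fiber, the fiber has pure codimension $m$. If $E$ lies over $G_y$, then \eqref{positive} and $c\to1$ give
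\[
a_\al(E)\ge\sum_i\ord_E(w_i\circ f)\ge m\ord_EG_y .
\]
Hence $t_\al(G_y)\ge m$.

Let $x\in f^{-1}(y)$, and let $u=\log\KK_V$ for a chart $V$ around $x$. Suppose that $\nu:=\nu(u,x)>0$. On a general $m$-plane $\Lambda$ through $x$, the germ of $f$ is finite, hence open. By the Nullstellensatz, $\abs{x'-x}^l\le C\abs{w(f(x'))}$ for some $l$ and all $x'\in\Lambda$ near $x$. We also have $e^{u(x')}\le C\abs{x'-x}^{2\nu}$. So \eqref{test}, with $s$ nowhere vanishing, gives
\[
e^{-\mu}\ge C^{-1}\abs w^{-2\nu/l}\qquad\text{near }y .
\]
By Proposition~\ref{threshold}, $t_\al(G_y)\le m-\nu/l$, a contradiction.

Thus $\nu(u,x)=0$. By (P4), every power of $\Psi\asymp e^{-u}$ is integrable near $x$. By \eqref{kone} and (P3), $e^{u-\vp}$ is in $L^{1+\ep}$ near $x$ for some $\ep>0$. So $\Psi^{r-1}\al\asymp\Psi^re^{u-\vp}dV_X$ is integrable near $x$ for every $r>1$. Now (1) follows from Proposition~\ref{lp} (2) and the compactness of the fiber.
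\end{proof}

\subsection{Direct images of arbitrary rank}

For untwisted direct images, metrics with zero Lelong numbers are known from Hodge theory in the case of unipotent monodromy \cite{FF19}, and for weakly semistable morphisms \cite{T16}. See also \cite{Wu} on nefness of direct images in the presence of singular weights. Theorem~\ref{lc} gives the following criterion for an arbitrary psh twist.

\begin{theorem}\label{semipos}
Let $f$ and $(N,\vp)$ be as in Theorem~\ref{pt}, with $e^{-\vp}$ generically integrable. Suppose that $\mathcal E:=f_*(K_{X/Y}+N)$ is locally free of rank $r\ge1$. Let $\phi$ be the metric of $\OO_{\PP(\mathcal E)}(1)$ induced by the $L^2$ metric.

If $\vp$ satisfies condition (2) of Theorem~\ref{lc} at every $y\in Y$, then $\phi$ is a psh metric with zero Lelong numbers. In particular, $\mathcal E$ is nef if $Y$ is compact. Conversely, if $f^*\mathcal E\to K_{X/Y}+N$ is surjective and $\phi$ has zero Lelong numbers, then that condition holds at every $y$.
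\end{theorem}

\begin{proof}
The inclusion $\mathcal F\subset\mathcal E$ is generically an equality, so $\phi$ is psh by Theorem~\ref{pt}. Use a smooth metric of $N$ to view $\vp$ as a quasi-psh function, and define $\mu$ as in Theorem~\ref{lc}. Take a local frame $e_1,\dots,e_r$ of $\mathcal E$. For $\xi\in\mathcal E^*$, let $\abs\xi$ be the Euclidean norm in the dual frame and let $\|\xi\|$ be the dual $L^2$ norm. Then $\phi=\log(\|\xi\|^2/\abs\xi^2)+O(1)$.

We have $\|e_j\|^2\le Ce^{-\mu}$, so $e^{-\phi}\le Ce^{-\mu}$. Under condition (2), all powers of $e^{-\phi}$ are therefore locally integrable. By (P4), $\phi$ has zero Lelong numbers. Nefness follows from Demailly's regularization theorem \cite{D92}.

For the converse, let $\kappa(y)$ be the minimum of $\|\xi\|/\abs\xi$ on $\mathcal E_y^*$. By surjectivity, $e^{-\mu}\le C\sum\|e_j\|^2\le C\kappa^{-2}$. Since $\phi$ is locally bounded above, $\|\xi\|\le C\abs\xi$. So $\|\xi\|/\abs\xi\le C\kappa$ on the ball of radius $\kappa$ in $\PP^{r-1}$ around a minimum point. The fiberwise integral of $e^{-q\phi}$ along $\PP(\mathcal E)\to Y$ is thus at least $c\,\kappa^{2(r-1)-2q}$. By (P4), it is locally integrable for every $q$. Hence all powers of $e^{-\mu}$ are locally integrable, and Theorem~\ref{lc} applies.
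\end{proof}

\end{document}
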